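# Sharp growth rates and limit law for the intensity fluctuations in random waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Markov process that describes the guided mode powers of a randomly perturbed open waveguide. For an arbitrary irreducible coupling matrix, we prove that every normalized moment of order larger than one grows exponentially, unless all the dissipation coefficients are equal. For the integer orders we give the growth rate by an explicit formula with a nonasymptotic error bound. In the continuum approximation with $N$ modes, we find the leading term of the growth rate uniformly over all nonnegative real orders. At ranges of order $N$ the intensity is asymptotically the product of an exponential variable and an independent lognormal variable.

**AMS subject classifications.** 35R60; 60F05; 60K35; 37H15.

## 1. Introduction

We consider the power carried by the $N$ guided modes of an open waveguide with weak random perturbations. At long range the mode powers form a Markov process, in which the modes exchange power and lose it at mode-dependent rates [4, 11, 15]. Creamer [3] observed that the relative fluctuations of the intensity can then grow exponentially. Garnier [8] (see also the review [9]) wrote the growth rate as $2\lambda-\mu$, where $\lambda$ and $\mu$ are the decay rates of the first two moments of the powers. He derived its positivity from expansions in two regimes: weak dissipation with uniform coupling, and weak coupling. He also showed that it tends to zero in the continuum approximation $N\to\infty$, and concluded that the scintillation index is then equal to one. This leaves open the size of the rate outside these regimes, the speed at which it vanishes, the other moments, and the law of the intensity.

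In this paper we study the growth rate $\Delta(s)$ of the normalized moment of real order $s$, so that $\Delta(2)=2\lambda-\mu$. For every waveguide we show that $\Delta$ is strictly convex as soon as two dissipation coefficients differ. At the integers we express it in terms of the mean power equations alone, with an explicit error. Our main result concerns the continuum approximation. It states that
$$\Delta(s)=\frac{s(s-1)}{2N}\,\chi\Big(\frac sN\Big)\,(1+o(1))\qquad\text{uniformly in } s\ge0,$$
where $\chi$ is a positive function given by a variational problem. In particular $2\lambda-\mu\sim\chi(0)/N$, which is $\lambda/N$ for a constant coupling profile. The value one of the scintillation index is therefore transient. At range $z=Nt$ the index converges to $2e^{\chi(0)t}-1$, and we identify the whole limit law.

The proofs use the duality between the Brownian energy process and the symmetric inclusion process [10]. We decompose the Dirichlet form of the latter by removing one particle, as do Kim and Sau [12]. Their gap identity for the process with killing [13] shows that no integer moment decays more slowly than the first, and Proposition 3.1 sharpens this bound for the present model. The variational problem behind $\chi$ is the one predicted for the survival of diffusive lattice gases by Agranov, Meerson and Vilenkin [1], who used macroscopic fluctuation theory. Proposition 4.2 proves it for the inclusion process on a segment.

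The paper is organized as follows. Section 2 presents the model and the moment equations. Section 3 treats arbitrary waveguides. Section 4 states the main result and proves it for large orders. Section 5 derives the limit law and treats the bounded orders. A uniform moment estimate is proved in the appendix.

## 2. The effective Markovian dynamics for the mode powers

Let $N\ge2$. The coupling coefficients $\Gamma_{jl}=\Gamma_{lj}\ge0$, $j\ne l$, are irreducible. The dissipation coefficients $\Lambda_j\ge0$ are not all zero. As in [8, Section 6], the process $P(z)=(P_j(z))_{j=0}^{N-1}$ has generator
$$\mathcal L=\sum_{j<l}\Gamma_{jl}\big[P_jP_l(\partial_j-\partial_l)^2+(P_l-P_j)(\partial_j-\partial_l)\big]-\sum_j\Lambda_jP_j\partial_j ,$$
and $P(0)\neq0$ is deterministic. The total power $|P|=\sum_jP_j$ is nonincreasing. Euclidean norms are denoted by $\|\cdot\|$.

The mean powers solve $\partial_z\mathbb EP=-H\,\mathbb EP$, where $H$ is the symmetric matrix of the form
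$$q(f)=\sum_{j<l}\Gamma_{jl}(f_j-f_l)^2+\sum_j\Lambda_jf_j^2 .$$
Let $0<\lambda<\lambda_1$ be its first two eigenvalues and $V$ its positive unit eigenvector. Let $G=H^{-1}$. Let $G^\perp$ be the inverse of $H-\lambda$ on $V^\perp$, extended by $G^\perp V=0$. If $f^\perp$ is the projection of $f$ on $V^\perp$, the Cauchy–Schwarz inequality gives
$$f_j^2\le G_{jj}\,q(f),\qquad (f_j^\perp)^2\le G^\perp_{jj}\big(q(f)-\lambda\|f\|^2\big).\tag{2.1}$$
We set $A=V\cdot P$. Then $M(z)=e^{\lambda z}A(z)/A(0)$ is a continuous positive martingale.

The intensity at a transverse position $x$ is taken to be
$$I(z)=\Big|\sum_j\sqrt{w_jP_j(z)}\,e^{i\vartheta_j}\Big|^2,\qquad w_j=\phi_j(x)^2/\beta_j .$$
Here $\phi_j$ and $\beta_j$ are the mode profiles and wavenumbers, and the phases $\vartheta_j$ are uniform, mutually independent and independent of $P$. This is the phase averaging that yields the intensity moments of [8, Section 8]. By Khinchin's inequality, $\mathbb E[I^s\mid P]\asymp(w\cdot P)^s$ for $s>0$, with constants that depend only on $s$.

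**Moments of real order.** We use the following theorem [2]. Let $x(z)$ solve a linear Stratonovich equation with constant coefficients. Assume that the projections of the diffusion vector fields on the unit sphere generate a Lie algebra of full rank at every point. Then there is a convex analytic function $\mathfrak g$ on $\mathbb R$ such that $\mathbb E\|x(z)\|^p\asymp\|x(0)\|^pe^{\mathfrak g(p)z}$ uniformly in $z\geq 0$ and $x(0)\neq0$. Moreover $z^{-1}\log\|x(z)\|\to\mathfrak g'(0)$ almost surely.

We can realize $P_j$ as $|a_j|^2$, where $a\in\mathbb C^N$ solves such an equation. Its drift is $-\frac12\mathrm{diag}(\Lambda)$. Its diffusion matrices are $\sqrt{\Gamma_{jl}/2}$ times $i(E_{jl}+E_{lj})$ and $E_{jl}-E_{lj}$, $j<l$, where the $E_{jl}$ are the elementary matrices. By irreducibility these generate $\mathfrak{su}(N)$, which acts transitively on the sphere. Hence there is a concave analytic function $\mu$ such that
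$$\mathbb E|P(z)|^s\asymp|P(0)|^se^{-\mu(s)z},\qquad -z^{-1}\log|P(z)|\to\mu'(0)\quad\text{a.s.}\tag{2.2}$$
It is nondecreasing, with $\mu(0)=0$ and $\mu(1)=\lambda$. We define
$$\Delta(s)=s\lambda-\mu(s).$$
If all the $w_j$ are positive, then $\mathbb E[I^s]/(\mathbb EI)^s\asymp e^{\Delta(s)z}$ for $s>0$.

**Moments of integer order.** Let $\Xi_n=\{\eta\in\mathbb N^N:\sum_j\eta_j=n\}$, and let $(e_j)$ be the canonical basis. Applying $\mathcal L$ to monomials shows that $m_z(\eta)=\mathbb E[P(z)^\eta]/\eta!$ solves $\partial_zm=-H_nm$, with
$$H_nF(\eta)=\sum_{j\ne l}\Gamma_{jl}\,\eta_j(\eta_l+1)\big[F(\eta)-F(\eta-e_j+e_l)\big]+(\Lambda\cdot\eta)F(\eta).$$
This operator is symmetric on $\ell^2(\Xi_n)$. By the Perron–Frobenius theorem its smallest eigenvalue is $\mu(n)$.

Introduce the commuting shifts $S_jF(\xi)=F(\xi+e_j)$, which lower $n$ by one and vanish on $\ell^2(\Xi_0)$. The jump from $\xi+e_j$ to $\xi+e_l$ has rate $\Gamma_{jl}(\xi_j+1)(\xi_l+1)$. Moreover $\|S_j^aS_l^bF\|^2$ is the sum of $F(\eta)^2$ over $\{\eta_j\ge a,\ \eta_l\ge b\}$. Consequently $\mathcal E(F):=\langle F,H_nF\rangle=\sum_{k\ge1}\mathcal E_k(F)$, where
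$$\mathcal E_k(F)=\sum_{j<l}\Gamma_{jl}\sum_{a+b=k-1}\|S_j^aS_l^b(S_j-S_l)F\|^2+\sum_j\Lambda_j\|S_j^kF\|^2 .$$

For $\xi\in\Xi_{n-k}$ let $f^k_\xi$ be the vector $(F(\xi+ke_j))_j$, and write $f_\xi=f^1_\xi$. The $k$ operators $S_j^aS_l^b(S_j-S_l)$ add up to $S_j^k-S_l^k$. Therefore
$$\mathcal E_k(F)\ge\frac1k\sum_{\xi}q(f_\xi^k),\qquad\text{with equality for }k=1.\tag{2.3}$$
The exchange terms on the right are those of the harmonic process of [7]. We shall also use
$$n\|F\|^2=\sum_j\sum_{k\ge1}\|S_j^kF\|^2=\sum_\xi\|f_\xi\|^2+X,\qquad X=\sum_j\sum_{k\ge2}\|S_j^kF\|^2 .\tag{2.4}$$
Since $X=\sum_\xi\sum_j\xi_jf_\xi(j)^2$, inequality (2.1) gives
$$X\le(n-1)\,g\,\mathcal E_1(F),\qquad g=\max_jG_{jj}.\tag{2.5}$$

## 3. Long-range behavior of the moments

The growth rates are governed by
$$\kappa=2\sum_{j<l}\Gamma_{jl}V_jV_l(V_j-V_l)^2 .$$
This number is zero if and only if $V$ is constant, that is, if and only if the $\Lambda_j$ are all equal. Let $v=\max_jV_j^2$.

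**Proposition 3.1.** *For every integer $n\ge2$,*
$$\frac{\binom n2\kappa}{(1+(n-1)v)(1+(n-2)v)}\le\Delta(n)\le n\lambda\,\frac{(n-1)\lambda g}{1+(n-1)\lambda g}.\tag{3.1}$$
*If the $\Lambda_j$ are all equal, then $\Delta\equiv0$. Otherwise $\Delta$ is strictly convex, $\Delta(s)>0$ for $s\notin[0,1]$, and the almost sure decay rate $\mu'(0)$ is larger than $\lambda$.*

*Proof.* By (2.4) and (2.5), $n\|F\|^2\le(\lambda^{-1}+(n-1)g)\,\mathcal E(F)$. This is the upper bound.

For the lower bound we use the test function $\Psi(\eta)=V^\eta$. From $HV=\lambda V$ we get
$$H_n\Psi=\Big(n\lambda-\sum_{j<l}\Gamma_{jl}\frac{(V_j-V_l)^2}{V_jV_l}\,\eta_j\eta_l\Big)\Psi .$$
Let $Z_n=\sum_{\Xi_n}V^{2\eta}$. We have $\sum_\eta\eta_j\eta_lV^{2\eta}\ge V_j^2V_l^2Z_{n-2}$, so that $\Delta(n)\ge\kappa Z_{n-2}/(2Z_n)$. It remains to apply twice the inequality
$$mZ_m=\sum_{\xi\in\Xi_{m-1}}V^{2\xi}\sum_j(1+\xi_j)V_j^2\le(1+(m-1)v)Z_{m-1}.$$

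If the $\Lambda_j$ are equal, then $|P(z)|=e^{-\lambda z}|P(0)|$. Otherwise $\Delta(0)=\Delta(1)=0<\Delta(2)$. The convex analytic function $\Delta$ is then affine on no interval, and the last assertions follow. $\square$

The next result holds for any coupling matrix. Its error term involves
$$\delta=\max_j\big(V_j^2+\lambda G_{jj}^\perp+b_j/\lambda\big),\qquad b_j=\sum_{l\neq j}\Gamma_{jl}(V_j-V_l)^2 .$$
Note that $\lambda g\le\delta$ and $\sum_jb_j\le2\lambda$.

**Proposition 3.2.** *For every integer $n\ge2$,*
$$\Big|\Delta(n)-\binom n2\kappa\Big|\le12\,\lambda\,n^3\delta^2 .$$

*Proof.* The lower bound follows from (3.1) and $\kappa\le2v\lambda$.

For the upper bound, let $F$ be the unit ground state of $H_n$ and set
$$D=\sum_\xi\big(q(f_\xi)-\lambda\|f_\xi\|^2\big)\geq0 .$$
By (2.4), $\mathcal E_1(F)=\lambda(n-X)+D$. Hence
$$0\le\Delta(n)\le\lambda X-D-\mathcal E_2(F).\tag{3.2}$$
With (2.5) and $\mathcal E_1(F)\le n\lambda$, this gives $X\le n^2\delta$ and $D\le\lambda n^2\delta$.

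Let $T=\sum_jV_jS_j$ and $R_j=S_j-V_jT$, so that $R_jF(\xi)=f_\xi^\perp(j)$. By (2.4), $\|T\|^2\le m$ on $\ell^2(\Xi_m)$. The function $h=\max_j|R_jF|$ satisfies, by (2.1),
$$\|h\|^2\le\delta D/\lambda\le n^2\delta^2 .$$
Write $X=X_2+X_3$, with $X_2=\sum_j\|S_j^2F\|^2$. Since $S_j^{k+1}F=V_jTS_j^kF+S_j^kR_jF$, we have
$$X_3=\sum_j\sum_{k\ge2}\|S_j^{k+1}F\|^2\le2n\delta X+2n\|h\|^2\le4n^3\delta^2 .\tag{3.3}$$

Next let $F_2=T^2F$, so that $\|F_2\|^2\le n(n-1)$, and let
$$B_{jl}=S_jS_lF-V_jV_lF_2=V_lTR_jF+S_jR_lF .$$
Then $\|B_{jl}\|\le V_l\sqrt n\,\|h\|+\|S_jh\|$, and $\sum_j\|S_jh\|^2\le n\|h\|^2$. It follows that
$$\sum_j\|B_{jj}\|^2\le4n\|h\|^2\le4n^3\delta^2 .\tag{3.4}$$
Using also $\sum_jb_j^2\le2\lambda^2\delta$, we obtain
$$\|F_2\|\sum_{j\ne l}\Gamma_{jl}(V_j-V_l)^2\|B_{jl}\|\le4\lambda n^{3/2}\delta^{1/2}\|h\|\le D+4\lambda n^3\delta^2 .\tag{3.5}$$

On symmetric matrices $u$ consider the nonnegative quadratic form
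$$\mathcal I(u)=\sum_{j<l}\Gamma_{jl}\big[(u_{jj}-u_{jl})^2+(u_{jl}-u_{ll})^2\big]+\sum_j\Lambda_ju_{jj}^2 .$$
The number $\mathcal E_2(F)$ is the sum over $\zeta\in\Xi_{n-2}$ of $\mathcal I$ at the matrix $(S_jS_lF(\zeta))_{j,l}$. By $HV=\lambda V$, the associated bilinear form satisfies
$$\mathcal I(V\otimes V,u)=\lambda\sum_jV_j^2u_{jj}-\sum_{j<l}\Gamma_{jl}(V_j-V_l)^2u_{jl}.$$
We substitute $S_jS_lF=V_jV_lF_2+B_{jl}$ in $X_2$ and in $\mathcal E_2(F)$, and we discard the nonnegative terms $\mathcal I(B)$. The terms in $\sum_jV_j^4$ and in $\langle F_2,B_{jj}\rangle$ cancel, which leaves
$$\lambda X_2-\mathcal E_2(F)\le\frac\kappa2\|F_2\|^2+\lambda\sum_j\|B_{jj}\|^2+\sum_{j\ne l}\Gamma_{jl}(V_j-V_l)^2\langle F_2,B_{jl}\rangle .$$
Inserting this inequality and (3.3)–(3.5) into (3.2) completes the proof. $\square$

## 4. Continuum approximation

From now on the coupling is between nearest neighbors and only the last mode is dissipative. We write $\Gamma_j=\Gamma_{j,j+1}$ and $\Lambda_*=\Lambda_{N-1}$. We assume that, as $N\to\infty$,
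$$\max_j\big|N^{-2}\Gamma_j-\gamma(j/N)\big|\to0,\qquad\Lambda_*/N\to\infty,\qquad\Lambda_*=O(N^2),\tag{4.1}$$
where $\gamma$ is continuous and positive on $[0,1]$. The factor $N^2$ is the diffusive scaling that leads to the limit equation of [8, Section 7], where it is left implicit. The condition $\Lambda_*\gg N$ produces the Dirichlet boundary condition. Below, $N$ is large and constants do not depend on $N$.

Let $\bar\lambda$ and $\varphi\geq 0$ be the first eigenvalue and unit eigenfunction of $-\partial_u(\gamma\partial_u)$ on $(0,1)$, with $\varphi'(0)=\varphi(1)=0$. We define
$$\bar\kappa=2\int_0^1\gamma\varphi^2\varphi'^2\,du=\frac{2\bar\lambda}3\int_0^1\varphi^4\,du .$$
The second equality follows by multiplying the eigenvalue equation by $\varphi^3$. For $\rho>0$ we define
$$\bar\mu(\rho)=\inf\Big\{\int_0^1\gamma\,\theta'^2du:\ \theta\in H^1(0,1),\ \theta(1)=0,\ \int_0^1\sinh^2\theta\,du=\rho\Big\}.$$
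Finally, let $\chi(\rho)=2(\bar\lambda\rho-\bar\mu(\rho))/\rho^2$ for $\rho>0$, and $\chi(\rho)=\bar\kappa$ for $\rho\le0$.

**Proposition 4.1 (main result).** *Assume (4.1). The function $\chi$ is continuous and positive, and there is $s_0>0$ such that*
$$\lim_{N\to\infty}\ \sup_{s\ge-s_0,\ s\ne0,1}\ \Big|\frac{2N\,\Delta(s)}{s(s-1)\,\chi(s/N)}-1\Big|=0 .$$
*If $\Lambda_*=o(N^2)$, this holds for every $s_0>0$. In particular*
$$2\lambda-\mu(2)\sim\frac{\bar\kappa}N,\qquad\mu'(0)-\lambda\sim\frac{\bar\kappa}{2N}.$$

When $\gamma$ is constant, $\bar\kappa=\bar\lambda=\pi^2\gamma/4$. We prove the proposition for $s\to\infty$ in this section, and for bounded $s$ in Section 5.

**Low orders.** The Green's function is explicit:
$$G_{jl}=r_{\max(j,l)},\qquad r_j=\Lambda_*^{-1}+\sum_{i=j}^{N-2}\Gamma_i^{-1}.\tag{4.2}$$
Thus $NG_{\lfloor Nu\rfloor,\lfloor Nu'\rfloor}$ converges uniformly to the Green's function of the limit operator. It follows that $\lambda\to\bar\lambda$, that $\lambda_1-\lambda$ has a positive limit, and that $\sqrt NV_{\lfloor Nu\rfloor}\to\varphi(u)$ uniformly. Summing the equations $HV=\lambda V$ gives
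$$\Gamma_j(V_j-V_{j+1})=\lambda\sum_{i\le j}V_i .\tag{4.3}$$
So $V$ is decreasing, and $N^{3/2}(V_j-V_{j+1})+\varphi'(j/N)\to0$ uniformly. Also $G_{jj}^\perp\le\lambda_1G_{jj}/(\lambda_1-\lambda)$. Therefore $g$, $v$ and $\delta$ are $O(1/N)$, and Proposition 3.2 gives
$$\Delta(n)=\binom n2\kappa+O(n^3/N^2),\qquad N\kappa\to\bar\kappa .\tag{4.4}$$

**Orders comparable to the number of modes.**

**Proposition 4.2.** *If $n/N\to\rho\in(0,\infty)$, then $\mu(n)/N\to\bar\mu(\rho)$.*

*Proof of the upper bound.* Let $\theta\in C^1[0,1]$ satisfy $\theta(1)=0$ and $\int\sinh^2\theta>\rho$. Put $y_j=\tanh\theta(j/(N-1))$, and define $F(\eta)=\prod_j(1-y_j^2)^{1/2}y_j^{\eta_j}$ on $\mathbb N^N$. Since $S_jF=y_jF$ and $y_{N-1}=0$,
$$\sum_m\mathcal E(F|_{\Xi_m})=\sum_j\frac{\Gamma_j(y_j-y_{j+1})^2}{(1-y_j^2)(1-y_{j+1}^2)}=N\int_0^1\gamma\theta'^2du+o(N).$$
Under the probability $F^2$, the $\eta_j$ are independent geometric variables with means $\sinh^2\theta(j/(N-1))$. So $\sum_j\eta_j\ge n$ with probability $1-o(1)$. As $\mu$ is nonnegative and nondecreasing on $[0,\infty)$, the left side is at least $(1-o(1))\mu(n)$. Any competitor in the definition of $\bar\mu(\rho)$ is an $H^1$ limit of such functions $\theta$. Hence $\limsup\mu(n)/N\le\bar\mu(\rho)$.

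*Proof of the lower bound.* We follow the general scheme of the theory of hydrodynamic limits [14]: an energy estimate, then local equilibrium. Inequality (2.3) lets us avoid the unbounded jump rates.

Let $F$ be the unit ground state, so that $\mathcal E(F)\le n\lambda\le CN$. To a configuration $\eta$ with at most $n$ particles we associate $\omega^N(\eta)=((\tau_k^N)_{k\ge1},\nu^N)$, where
$$\tau^N_k(u)=\mathbf 1\{\eta_{\lfloor Nu\rfloor}\ge k\},\qquad\nu^N=\frac1N\sum_j\eta_j\,\delta_{j/N}.$$
We use the weak $L^2$ topology for the $[0,1]$-valued functions $\tau_k$, and the weak topology for the measures. Then $\omega^N$ lies in a fixed compact metrizable space $\Omega$.

Let $\eta$ have law $F^2$. We pass to a subsequence along which $\mu(n)/N$ tends to its lower limit and $\omega^N$ converges in law to some $\omega=((\tau_k),\nu)$. The measure $\nu$ has mass $\rho$. For $\Theta\in C(\Omega)$ and fixed $k$, adding $k$ particles changes $\Theta(\omega^N)$ by $o(1)$, uniformly in the configuration.

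*Step 1: energy.* Let $\psi\in C^1[0,1]$ with $\psi(0)=0$, and put $\psi_j=\psi((j+1)/N)$. For large $N$ we have $N\psi(1)\le\Lambda_*$. Summation by parts and Young's inequality then give, for every vector $f$,
$$N\sum_j(\psi_j-\psi_{j-1})f_j^2\le q(f)+\sum_{j\le N-2}\frac{N^2\psi_j^2}{2\Gamma_j}(f_j^2+f_{j+1}^2).$$
Set $J_\psi(\tau)=\int_0^1(\psi'-\psi^2/\gamma)\tau\,du$. We apply the inequality to $f_\xi^k$, multiply by $\Theta(\omega^N(\xi))\ge0$, and sum over $\xi$. This yields
$$\liminf\frac1N\sum_\xi\Theta(\omega^N(\xi))\,q(f_\xi^k)\ge\mathbb E[\Theta(\omega)J_\psi(\tau_k)].$$
Given finitely many $\psi$, a continuous partition of unity on $\Omega$ selects the largest $J_\psi(\tau_k)$ up to an arbitrarily small error. We let the family increase to a countable dense set containing $0$. Then (2.3) and Fatou's lemma give
$$\lim\frac{\mu(n)}N\ge\mathbb E\sum_{k\ge1}\frac{J(\tau_k)}k,\qquad J=\sup_\psi J_\psi .\tag{4.5}$$

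If $J(\tau)<\infty$, then $|\int\psi'\tau|^2\le4J(\tau)\int\psi^2\tau/\gamma$ for all $\psi$. By the Riesz theorem, and because $\psi(1)$ is free, we get $\tau\in H^1$, $\tau(1)=0$ and $\int_{\{\tau>0\}}\gamma\tau'^2/(4\tau)\le J(\tau)$. Thus $\sqrt\tau\in H^1$ and $\int\gamma((\sqrt\tau)')^2\le J(\tau)$. In particular the $\tau_k$ are almost surely continuous.

*Step 2: local equilibrium.* For $|j-l|\le\epsilon N$ we have $f_j^2\le Cq(f)/N$ and $(f_j-f_l)^2\le C\epsilon q(f)/N$. Hence $|f_j^2-f_l^2|\le C\sqrt\epsilon\,q(f)/N$.

Let $K$ be the stochastic matrix whose rows are proportional to $(1-|j-l|/(\epsilon N))_+$. Since $\sum_\xi q(f_\xi)\le CN$, any weights with $\sum_j|a_j(\xi)|\le CN$ satisfy
$$\frac1N\Big|\sum_\xi\sum_ja_j(\xi)\Big(f_\xi(j)^2-\sum_lK_{jl}f_\xi(l)^2\Big)\Big|\le C\sqrt\epsilon .$$
We take $a_j(\xi)=\Theta(\omega^N(\xi))\,\psi(j/N)\,\mathbf 1\{\xi_j\ge k\}$, with $\psi$ continuous. The matrix $NK$ converges uniformly to a continuous averaging kernel $K_\epsilon$, and the terms $l=j$ contribute $O(1/(\epsilon N))$. In the limit,
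$$\Big|\mathbb E\Big[\Theta\int\psi\,(\tau_{k+1}-\tau_kK_\epsilon\tau_1)\,du\Big]\Big|\le C\sqrt\epsilon .$$
With $1+\xi_j$ in place of $\mathbf 1\{\xi_j\ge k\}$, we obtain in the same way
$$\Big|\mathbb E\Big[\Theta\Big(\int\psi\,d\nu-\int\psi\,K_\epsilon\tau_1\,(d\nu+du)\Big)\Big]\Big|\le C\sqrt\epsilon .$$
As $\tau_1$ is continuous, $K_\epsilon\tau_1\to\tau_1$ uniformly when $\epsilon\to0$. Therefore, almost surely,
$$\tau_k=\tau_1^k,\qquad(1-\tau_1)\,d\nu=\tau_1\,du .$$

*Step 3: conclusion.* Put $y=\sqrt{\tau_1}$. Then
$$\sum_k\frac{J(\tau_k)}k\ge\int_0^1\gamma\,y'^2\sum_kk\,y^{2k-2}\,du .$$
The series equals $(1-y^2)^{-2}$ where $y<1$. The integral is almost surely finite and $y(1)=0$. By the Cauchy–Schwarz inequality, $\theta=\operatorname{artanh}y$ is bounded on the largest interval ending at $1$ on which $y<1$. This interval is therefore $[0,1]$.

Hence $d\nu=\sinh^2\theta\,du$, so that $\int\sinh^2\theta=\rho$, and the integral equals $\int\gamma\theta'^2\ge\bar\mu(\rho)$. We conclude by (4.5). $\square$

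*Proof of Proposition 4.1 for $s\to\infty$.* The function $\bar\mu$ is concave as a limit of concave functions, so $\chi$ is continuous on $(0,\infty)$. Taking $n\sim\rho N$ in (3.1) and (4.4) shows that $\chi(\rho)>0$ and $|\chi(\rho)-\bar\kappa|\le C\rho$.

It is enough to consider sequences $s=s_N\to\infty$ along which $s/N$ has a limit in $[0,\infty]$. Since $\Delta$ is increasing on $[1,\infty)$, we may take $s$ to be an integer.

- If $s/N\to0$, we use (4.4).
- If $s/N\to\rho\in(0,\infty)$, we use Proposition 4.2.
- If $s/N\to\infty$, note that the test functions $\theta=a(1-u)$ show that $\bar\mu(\rho)/\rho\to0$ as $\rho\to\infty$. The ratio $\mu(s)/s$ is nonincreasing, so Proposition 4.2 implies $\mu(s)/s\to0$. Both $\Delta(s)/s$ and $(s-1)\chi(s/N)/(2N)$ then tend to $\bar\lambda$. $\square$

**Rough boundaries.** The positivity of $\gamma$ cannot be dropped. For boundary perturbations, the profile found in [8, Section 7] vanishes like $u^4$ at $u=0$. In that case the ratio of the growth rate to the decay rate does not vanish.

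**Proposition 4.3.** *Replace (4.1) by $\Gamma_j\asymp N^{-2}(j+1)^4$ and $\Lambda_*\ge cN$. Then $2\lambda-\mu(2)\asymp\lambda$, uniformly in $N\geq3$.*

*Proof.* Here $r_j\le CN^2(j+1)^{-3}$. Since $1/\operatorname{tr}G\le\lambda\le\Gamma_0$, we have $\lambda\asymp\Gamma_0$. By (2.1), $V_j^2\le\lambda r_j\le C(j+1)^{-3}$. As $V$ is decreasing and has unit norm, $V_0\ge c$. The first two equations of $HV=\lambda V$ give
$$V_0-V_1=\lambda V_0/\Gamma_0\ge c,\qquad V_1\ge\Gamma_0V_0/(\Gamma_0+\Gamma_1)\ge c .$$
Thus $\kappa\ge c\lambda$, and (3.1) gives $\kappa/2\le\Delta(2)\le\lambda$. $\square$

## 5. Fluctuation analysis

We assume (4.1) again and fix a constant $L$. A nonzero vector $f\ge0$ is called *spread* if $\|f\|\le L\,V\cdot f$. This holds, for a suitable $L$, when $\max_jf_j\le CN^{-1}\sum_{j\le N/2}f_j$.

**Proposition 5.1.** *Let $P(0)$ be spread. Then $(M(Nt))_{t\ge0}$ converges in law in $C([0,\infty))$ to*
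$$Y_t=\exp\big(\sqrt{\bar\kappa}\,W_t-\bar\kappa t/2\big),$$
*where $W$ is a standard Brownian motion. If $w$ is also spread and $t>0$, then $I(Nt)/\mathbb EI(Nt)$ converges in law to $\mathsf e\,Y_t$, where $\mathsf e$ is an independent exponential variable with mean one. Moreover, for every $s>0$,*
$$\frac{\mathbb E[I(Nt)^s]}{(\mathbb EI(Nt))^s}\to e^{s(s-1)\bar\kappa t/2}\int_0^\infty x^se^{-x}dx .$$

The limit is the Rayleigh–lognormal mixture used as an empirical model of fading in [16].

*Proof.* We normalize $A(0)=1$ and $w\cdot V=1$. We keep $n$ fixed and $z/N$ bounded.

*Step 1: tensor estimates.* For $F\in\ell^2(\Xi_n)$ define the tensor $\hat F(j_1,\dots,j_n)=F(e_{j_1}+\dots+e_{j_n})$. Projecting on $V$ in each variable in turn gives
$$\operatorname{dist}(\hat F,\mathbb RV^{\otimes n})^2\le n!\sum_\xi\|f_\xi^\perp\|^2\le C\sum_\xi\big(q(f_\xi)-\lambda\|f_\xi\|^2\big).$$
By (2.4), (2.5) and $\mu(n)\le n\lambda$, it follows that
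$$\operatorname{dist}(\hat F,\mathbb RV^{\otimes n})^2\le C\big(\mathcal E(F)-\mu(n)\|F\|^2+\|F\|^2/N\big).\tag{5.1}$$
Furthermore $\|m_0\|\le\|P(0)\|^n\le L^n$. Using (4.4),
$$\|\mathbb EP(z)^{\otimes n}\|\le n!\,\|m_z\|\le Ce^{-\mu(n)z}\le Ce^{-n\lambda z}.\tag{5.2}$$

*Step 2: the martingale.* By (5.1), the ground state $F$ of $H_n$ can be normalized so that $\|\hat F-V^{\otimes n}\|\le CN^{-1/2}$. The polynomial $\Phi_n(P)=\langle\hat F,P^{\otimes n}\rangle$ satisfies $\mathcal L\Phi_n=-\mu(n)\Phi_n$, because $H_n$ is symmetric. For every integer $p\ge1$, (5.2) gives
$$\mathbb E|\Phi_n(P(z))-A(z)^n|^p\le\|\hat F-V^{\otimes n}\|^p\,\|\mathbb EP(z)^{\otimes np}\|\le CN^{-p/2}e^{-np\lambda z}.$$
Write $Y_t^N=M(Nt)$. All its moments are bounded. By (4.4), the process $e^{-\binom n2\bar\kappa t}(Y_t^N)^n$ is within $o(1)$ of a martingale in every $L^p$, uniformly for bounded $t$.

Using this for $n\le4$, and setting $x=\bar\kappa(t'-t)\ge0$, we find
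$$\mathbb E(Y_{t'}^N-Y_t^N)^4=(e^{6x}-4e^{3x}+6e^x-3)\,\mathbb E(Y_t^N)^4+o(1)\le Cx^2+o(1).$$
Together with Doob's inequality, this proves tightness in $C([0,\infty))$. For any limit $Y$, both $Y_t$ and $e^{-\bar\kappa t}Y_t^2$ are continuous martingales, and $Y_0=1$. Hence $d\langle Y\rangle=\bar\kappa Y^2dt$, which identifies the law of $Y$.

*Step 3: the intensity.* Take $n=2$ and $z=Nt$ with $t>0$. The spectral theorem gives
$$\mathcal E(m_z)-\mu(2)\|m_z\|^2\le\frac{e^{-2\mu(2)z}}{2z}\|m_0\|^2 .$$
By (5.1), $e^{2\lambda z}\hat m_z=\alpha_N V\otimes V+O(N^{-1/2})$ in norm, with $\alpha_N$ bounded. Recall that $\mathbb E[P_jP_l]=(1+\delta_{jl})\hat m_z(j,l)$ and that $\sum_jV_j^4=O(1/N)$. Since $\|w\|\le L$,
$$e^{2\lambda z}\,\mathbb E(w^\perp\cdot P)^2+e^{2\lambda z}\,\mathbb E\sum_jw_j^2P_j^2=O(N^{-1/2}).$$
The first term shows that $e^{\lambda z}w\cdot P-Y_t^N\to0$ in $L^2$. In particular $e^{\lambda z}\mathbb EI\to1$. The second term then shows that $\sum_jw_j^2P_j^2/(w\cdot P)^2\to0$ in probability.

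We apply Lyapunov's central limit theorem conditionally on $P$. It shows that $I/(w\cdot P)$ converges to an exponential variable independent of $Y$. Finally, all the moments of $e^{\lambda z}I$ are bounded, by Khinchin's inequality and (5.2), so they converge. $\square$

**Growth rates of bounded order.** To let $z\to\infty$ before $N\to\infty$, we need estimates that hold for all initial conditions.

**Lemma 5.2.** *There is $s_1>0$, with $s_1=\infty$ if $\Lambda_*=o(N^2)$, such that the following holds. For all $s>-s_1$ and $t>0$, for large $N$ and all $P(0)\ne0$,*
$$\sup_{z\le Nt}\mathbb EM(z)^s\le C(s,t),\qquad\int_0^Ne^{2\lambda z}\,\mathbb E\|P(z)\|^2dz\le CNA(0)^2 .$$

The proof is given in Appendix A.

*Proof of Proposition 4.1 for bounded $s$.* Fix $s>-s_1$ and $t\geq1$, and put $\sigma=s(s-1)\bar\kappa/2$. By (2.2), the Markov property and homogeneity,
$$\inf_{P(0)}\mathbb EM(Nt)^s\le e^{\Delta(s)Nt}\le\sup_{P(0)}\mathbb EM(Nt)^s .\tag{5.3}$$

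Given $P(0)$, Lemma 5.2 provides a deterministic $z_0\in[0,N]$ with $e^{2\lambda z_0}\mathbb E\|P(z_0)\|^2\le CA(0)^2$. The probability that $P(z_0)$ is not spread is then at most $C/L+\mathbb P(M(z_0)\le L^{-1/2})$. By the negative moment bound of the lemma, this tends to zero as $L\to\infty$, uniformly in $N$ and $P(0)$.

On the event that $P(z_0)$ is spread, Proposition 5.1 and uniform integrability give
$$\mathbb E[M(Nt)^s\mid P(z_0)]=M(z_0)^s\big(e^{\sigma(t-z_0/N)}+o(1)\big).$$
The error is uniform, because Proposition 5.1 applies to every sequence of spread initial conditions. The complementary event is controlled by Hölder's inequality and Lemma 5.2. Letting $N\to\infty$ and then $L\to\infty$, we get, uniformly in $P(0)$,
$$\mathbb EM(Nt)^s=e^{\sigma(t-z_0/N)}\,\mathbb EM(z_0)^s+o(1).$$

We have $c\le\mathbb EM(z_0)^s\le C$ with constants independent of $t$. The lower bound follows from $\mathbb EM(z_0)=1$ and $\mathbb EM(z_0)^2\le C$. So (5.3) yields $\limsup|N\Delta(s)-\sigma|\le C/t$. Since $t$ is arbitrary,
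$$N\Delta(s)\to s(s-1)\bar\kappa/2\qquad\text{for all }s>-s_1 .$$
These functions are convex, so their derivatives converge locally uniformly. They vanish at $s=0$ and $s=1$. Therefore $2N\Delta(s)/(s(s-1))\to\bar\kappa$ locally uniformly on $(-s_1,\infty)$, and any $s_0<s_1$ is admissible. $\square$

## 6. Conclusion

Mode-dependent dissipation always makes the normalized moments of order larger than one grow exponentially. It also makes the typical power decay faster than the mean power. A large number of modes delays this effect to ranges of order $N$ but does not remove it. For a constant coupling profile, the scintillation index is asymptotically $2e^{\lambda z/N}-1$ on that scale. For the coupling profile of rough boundaries, the growth rate remains comparable to the decay rate of the mean power.

Proposition 4.1 covers all nonnegative orders but only part of the negative ones. We have not treated the orders below $-s_0$ when $\Lambda_*\asymp N^2$, nor the orders that tend to $-\infty$ with $N$. These would describe the probability of very deep fades of the total power.

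## Appendix A. Proof of Lemma 5.2

Put $\ell=\Lambda_*/N^2$. For large $N$, the constants in Steps 1 and 2 depend only on $\gamma$ and on an upper bound for $\ell$.

*Step 1: the eigenvector.* We have $r_jr_l/r_0\le G_{jl}\le r_j$. Since $V=\lambda GV$, this gives $r_jV_0/r_0\le V_j\le\lambda\sqrt N\,r_j$. As $V_0\ge N^{-1/2}$ and $r_0\le C/N$,
$$V_j\asymp\sqrt N\,r_j .\tag{A.1}$$

*Step 2: the second moment.* We use a perturbed test function, in the spirit of [6]. Let $K=G+\lambda GG^\perp$, so that $(H-\lambda)K=\mathrm{Id}-VV^T$. As quadratic forms, $0\le K-G\le CG^2$. From (4.2) and (A.1) we have
$$(G^2)_{jj}\le Nr_j^2\le CV_j^2,\qquad\|G(e_j-e_{j+1})\|^2\le N/\Gamma_j^2 .$$
It follows that
$$|K_{jl}-G_{jl}|\le CV_jV_l,\qquad\Gamma_j(K_{jj}+K_{j+1,j+1}-2K_{j,j+1})=1+O(1/N).$$

For a constant $\zeta\in(0,1)$ define
$$U(P)=P^TKP-\zeta\sum_jP_j^2/H_{jj}.$$
On the positive orthant $U\ge0$, because $G_{jl}\ge0$ and $G_{jj}\ge1/H_{jj}$. Also $G_{jl}\le\Lambda_*r_jr_l$, so that $U\le C\ell NA^2$ by (A.1). A direct computation gives
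$$(\mathcal L+2\lambda)U\le2A^2-2(1-\zeta)\|P\|^2+\sum_{j\le N-2}\Big[2+O(1/N)-4\zeta\Big(\frac{\Gamma_j}{H_{jj}}+\frac{\Gamma_j}{H_{j+1,j+1}}\Big)\Big]P_jP_{j+1}.$$
By (4.1), $\Gamma_j/H_{jj}\ge1/2-o(1)$ and $\Gamma_j/H_{j+1,j+1}\ge c>0$. We fix $\zeta$ close enough to $1$ that all the square brackets are negative for large $N$. On the other hand,
$$(\mathcal L+2\lambda)A^2=2\sum_j\Gamma_j(V_j-V_{j+1})^2P_jP_{j+1}\le C\|P\|^2/N .$$

For a large constant $C_1$, the function $\Upsilon=A^2+C_1U/N$ therefore satisfies
$$A^2\le\Upsilon\le(1+C\ell)A^2,\qquad(\mathcal L+2\lambda)\Upsilon\le\big(2C_1\Upsilon-\|P\|^2\big)/N .$$
Gronwall's lemma gives
$$\mathbb EM(z)^2+\frac1{NA(0)^2}\int_0^ze^{2\lambda z'}\,\mathbb E\|P(z')\|^2dz'\le(1+C\ell)\,e^{Cz/N}.$$
This proves the second estimate of the lemma.

*Step 3: tails.* Fix $t_0>0$ and let $\alpha=(1+C\ell)e^{Ct_0}-1$. This bounds the variance of $M(Nt_0)$ for every initial condition. Doob's inequality, applied to $(\alpha/x\pm(M-1))^2$, shows that a deviation of size $x$ in a given direction occurs before $Nt_0$ with probability at most $\alpha/(\alpha+x^2)$. So $M$ reaches each of the levels $2$ and $1/2$ before $Nt_0$ with probability at most $p=4\alpha/(1+4\alpha)$.

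By continuity and the strong Markov property, $M$ reaches each of the levels $2^{\pm k}$ before $Nt_0$ with probability at most $p^k$. Hence $\mathbb EM(z)^s$ is bounded for $z\le Nt_0$ and $|s|<\log_2(1/p)$. The Markov property extends the bound to $z\le Nt$.

Since $\ell$ is bounded, $p$ stays away from $1$, which gives some $s_1>0$. If $\ell\to0$, we can make $p$ arbitrarily small, which gives all real $s$.

*Step 4: positive moments.* Fix an integer $n\ge1$. We denote by a prime the waveguide in which $\Lambda_*$ is replaced by $\min(\Lambda_*,\epsilon N^2)$. For small $\epsilon$, Step 3 bounds the $n$th moment of its martingale.

The moments $m_z=e^{-zH_n}m_0$ are nonincreasing in $\Lambda_*$, by the Feynman–Kac formula. Moreover $0\le r_j'-r_j\le1/(\epsilon N^2)$ and $r_j\ge c/N^2$. This implies $V\asymp V'$ by (A.1), and $0\le\lambda-\lambda'\le C_\epsilon/N$ by (4.2). Thus, for $z\le Nt$,
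$$\mathbb EA(z)^n\le C\,\mathbb E'A'(z)^n\le Ce^{-n\lambda'z}A'(0)^n\le Ce^{-n\lambda z}A(0)^n .$$
The other positive orders follow by Jensen's inequality. $\square$

## References

[1] T. Agranov, B. Meerson, and A. Vilenkin, Survival of interacting diffusing particles inside a domain with absorbing boundary, arXiv:1507.04460.

[2] L. Arnold, E. Oeljeklaus, and E. Pardoux, Almost sure and moment stability for linear Itô equations, in *Lyapunov Exponents*, Lecture Notes in Math. 1186, Springer, 1986, 129–159.

[3] D. Creamer, Scintillating shallow water waveguides, J. Acoust. Soc. Am. **99**, 2825–2838 (1996).

[4] L. B. Dozier and F. D. Tappert, Statistics of normal-mode amplitudes in a random ocean. I. Theory, J. Acoust. Soc. Am. **63**, 353–365 (1978).

[5] L. Dumaz, J. Garnier, and G. Lepoultier, Acoustic and geoacoustic inverse problems in randomly perturbed shallow-water environments, J. Acoust. Soc. Am. **146**, 458–469 (2019).

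[6] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media*, Springer, 2007.

[7] R. Frassek, C. Giardinà, and J. Kurchan, Non-compact quantum spin chains as integrable stochastic particle processes, J. Stat. Phys. **180**, 135–171 (2020).

[8] J. Garnier, Intensity fluctuations in random waveguides, arXiv:1906.06735.

[9] J. Garnier, Wave propagation in random media: beyond Gaussian statistics, ESAIM Proc. Surveys **74**, 63–89 (2023).

[10] C. Giardinà, J. Kurchan, F. Redig, and K. Vafayi, Duality and hidden symmetries in interacting particle systems, J. Stat. Phys. **135**, 25–55 (2009).

[11] C. Gomez, Wave propagation in shallow-water acoustic random waveguides, Commun. Math. Sci. **9**, 81–125 (2011).

[12] S. Kim and F. Sau, Spectral gap of the symmetric inclusion process, arXiv:2303.16607.

[13] S. Kim and F. Sau, One- and two-particle spectral gap identities for the symmetric inclusion process and related models, arXiv:2412.01489.

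[14] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[15] W. Kohler and G. Papanicolaou, Wave propagation in a randomly inhomogeneous ocean, in *Wave Propagation and Underwater Acoustics*, Lecture Notes in Physics 70, Springer, 1977.

[16] H. Suzuki, A statistical model for urban radio propagation, IEEE Trans. Commun. **25**, 673–680 (1977).
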